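\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hrk}{\mathrm{Hrk}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
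\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hs}{\widehat{\sigma}}

\title{The dimension of Hadamard products of secant varieties of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective toric variety, let $r_1\geq\dots\geq r_m\geq 2$ and let $R=1+\sum_k(r_k-1)$. Antolini, Mont\'ufar and Oneto proved that the Hadamard product $\sigma_{r_1}(X)\star\dots\star\sigma_{r_m}(X)$ has dimension at least $\dim\sigma_R(X)$. We replace this bound by an exact formula, valid for every toric variety with $\dim X\leq R$. If moreover $\dim X\leq 2(R-r_1)+1$ and $m\geq2$, the formula is the rank of a matroid union and involves no secant dimension. Both thresholds are sharp. In particular, we obtain the generic Hadamard rank with respect to $\sigma_r(X)$ from a covering number of the exponents of $X$. Finally, for Segre--Veronese varieties we remove all numerical hypotheses and settle the conjecture of the same authors: the product has the expected dimension, except in one explicit family.
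\end{abstract}

\maketitle

\section{Introduction}

The distributions of a Restricted Boltzmann Machine are entrywise products of tensors of low rank. The Zariski closure of such a model is therefore a \emph{Hadamard product of secant varieties} of a Segre variety, and its dimension is the effective number of parameters of the model. The problem of computing it goes back to Cueto, Morton and Sturmfels \cite{CMS}. Mont\'ufar and Morton studied it for discrete units in \cite{MM15} and solved it for binary units in \cite{MM17}. Experiments for matrices are reported in \cite{FOW}.

In \cite{AMO}, Antolini, Mont\'ufar and Oneto considered $\sigma_\br(X)=\sigma_{r_1}(X)\star\dots\star\sigma_{r_m}(X)$ for an arbitrary toric variety $X\subset\PP^N$. Their dimension theorem \cite[Theorem 4.3]{AMO} reads
\begin{equation}\label{eq:AMO}
\dim\sigma_\br(X)\geq\dim\sigma_R(X),\qquad R=1+\sum_k(r_k-1).
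\end{equation}
This gives the dimension when $\sigma_R(X)$ is known not to be defective. They conjectured that $\sigma_\br(X)$ has the expected dimension for every Segre--Veronese variety \cite[Conjecture 1]{AMO}. The finiteness results of \cite{AMO} have since been completed by Antolini, Ballico and Oneto \cite{ABO}. We are concerned here with dimensions.

Matroids have appeared in two neighbouring problems. They are used for Hadamard products of linear spaces by Antolini, Dewar and Tanigawa \cite{ADT}, following Bernstein. For secant varieties, Mohammadi, Sidman and Theran \cite{MST} bound the algebraic matroid from above by a matroid union and study when the two agree. For secant varieties of toric varieties they often differ. We show that Hadamard products behave better: beyond a sharp threshold, they reach the matroid union bound for every toric variety.

\subsection*{Main results and structure of the paper}

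Let $A$ be the set of exponent vectors of $X$, let $n=\dim X$, and let $r_1\geq\dots\geq r_m\geq2$ with $m\geq2$. In Section~\ref{sec:systems} we refine \eqref{eq:AMO} to a bound in terms of double points imposed on linear systems. Section~\ref{sec:descent} contains the main new tool, a descent argument which evaluates that bound.

In Section~\ref{sec:toric} we prove the main result, Theorem~\ref{thm:main}. If $R\geq n$, then
\[
\codim\sigma_\br(X)=\max_{B\subset A}\bigl\{|B|-\dim\hs_{r_1}(X_B)-(R-r_1)\rk B\bigr\},
\]
where $X_B$ is the projection of $X$ to the coordinates in $B$ and the hat denotes the affine cone. If also $2(R-r_1)\geq n-1$, then \emph{$\dim\sigma_\br(X)+1$ is the largest size of a union of $R$ linearly independent subsets of $A$}. The second condition follows from the first for Hadamard powers, and both always hold if $n\leq3$. We assume nothing on smoothness, normality or secant defectivity. Neither threshold can be lowered by one (Example~\ref{ex:sharp}). Corollary~\ref{cor:rank} gives the resulting generic Hadamard ranks.

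In Section~\ref{sec:SV} we treat all Segre--Veronese varieties and all $\br$. By Theorem~\ref{thm:SV}, \cite[Conjecture 1]{AMO} fails for $\sigma_r(\PP^1\times\PP^{r-1}\times\PP^\nu)^{\star2}$ with $\nu>2r(r-1)$, and holds in every other case. The proof uses no classification of defective secant varieties and no computer calculation. Section~\ref{sec:future} describes what remains open.

\section{Hadamard products and double points}\label{sec:systems}

\subsection{Toric varieties and expected dimensions}

Let $A\subset\Z^{n+1}$, $n\geq 1$, be a set of $N+1$ vectors of rank $n+1$, all with first coordinate $1$. The toric variety $X=X_A\subset\PP^N$ is the closure of the image of $z\mapsto(z^\alpha)_{\alpha\in A}$, $z\in(\C^\times)^{n+1}$. The Hadamard product of two varieties is the closure of the set of coordinatewise products of their points.

\begin{notation}
We fix $\br=(r_1,\dots,r_m)$ with $m\geq2$ and $r_1\geq\dots\geq r_m\geq2$, since factors with $r_k=1$ do not change the product. We put $s_k=r_k-1$, $S=\sum_k s_k$ and $R=S+1$. For $B\subset A$, $\rk B$ is the dimension of the linear span of $B$.
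\end{notation}

Following \cite{BCK,AMO}, the \emph{expected dimension} of $\sigma_\br(X)$ is $\min\{N,\sum_k\dim\sigma_{r_k}(X)-(m-1)n\}$. It is an upper bound, and $X$ is \emph{$\br$-Hadamard-defective} if it is not attained.

\subsection{Systems}

Let $K=\C(z_0,\dots,z_n)$. The letter $\kk$ denotes a countable algebraically closed subfield of $\C$. Points $x_1,\dots,x_i\in\C^{n+1}$ are \emph{generic over $\kk$} if their coordinates are algebraically independent over $\kk$.

\begin{definition}
A \textbf{system} is a finite-dimensional $\C$-subspace $Q$ of some $\E=K^e$. Its \textbf{rank} is $\rk Q=\dim_K KQ$. For a $K$-subspace $\F\subset\E$, the \textbf{quotient} $Q/\F$ is the image of $Q$ in $\E/\F$. A system or a $K$-subspace is \textbf{defined over $\kk$} if it has a basis in $\kk(z)^e$.
\end{definition}

A $K$-subspace, or a subspace of a system defined over $\kk$, is defined over $\kk$ if and only if it is stable under $\Aut(\C/\kk)$. Subspaces and quotients of $\E$ defined over $\kk$ are given bases defined over $\kk$. The choice does not affect vanishing at generic points.

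Let $x_1,x_2,\dots$ be generic over a field of definition of $Q$. Write $Q(x_1,\dots,x_i)$ for the subspace of elements vanishing at $x_1,\dots,x_i$, and put
\[
h_i(Q)=\dim Q(x_1,\dots,x_i),\qquad \lambda_i(Q)=\dim Q-h_i(Q).
\]
Both numbers are monotone in $Q$. The \emph{increments} $\lambda_i(Q)-\lambda_{i-1}(Q)=\rk Q(x_1,\dots,x_{i-1})$ are non-increasing, so $\lambda_i(Q)$ is subadditive in $i$. We say that $Q$ is \emph{$i$-free} if $\lambda_i(Q)=i\rk Q$. For generic $x=(x_1,\dots,x_i)$, the sequence
\begin{equation}\label{eq:exact}
0\longrightarrow(Q\cap\F)(x)\longrightarrow Q(x)\longrightarrow(Q/\F)(x)
\end{equation}
is exact. Hence $\lambda_i(Q)\geq\lambda_i(Q\cap\F)+\lambda_i(Q/\F)$. The last map is surjective if $Q\cap\F$ spans $\F$ and is $i$-free. We define
\begin{equation}\label{eq:Psi}
\Psi(Q)=\dim Q-\sum_{k=1}^m\lambda_{s_k}(Q),\qquad\text{so that}\quad\Psi(Q)\leq h_S(Q).
\end{equation}

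Since $\lambda_i$ is the rank of an evaluation map, it is submodular in $Q$, and $\Psi$ is supermodular. The maximizers of a supermodular function on a lattice of subspaces are closed under intersection. As in the theory of Harder--Narasimhan filtrations, there is thus a unique \emph{smallest maximizer}, and it is preserved by all symmetries of the function and the lattice.

\subsection{A lower bound for every $\br$}

Let $V$ be the span of the monomials $z^\alpha$, $\alpha\in A$, and let $V_B$ be the span of those with $\alpha\in B$. We regard $V$ as a system in $K^{n+1}$ through $f\mapsto(z_i\,\partial f/\partial z_i)_i$. Thus $V(x)$ consists of the polynomials \emph{singular} at $x$. The rank of a nonzero $U\subset V$ is one more than the transcendence degree of the field generated by the ratios of its elements. By Terracini's lemma, $\lambda_r(V_B)=\dim\hs_r(X_B)$. Put $M=V(\one)$. By torus translation, $\lambda_{r-1}(M)=\dim\sigma_r(X)-n$. Therefore the expected codimension of $\sigma_\br(X)$ is $\max\{0,\Psi(M)\}$.

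We also identify $\sum u_\alpha z^\alpha\in V$ with the invariant form $\sum u_\alpha\,d\log w_\alpha$ on $\G=(\C^\times)^A$. For $U\subset V$, let $\rho_r(U)$ be the dimension of the image of $U$ in the cotangent space of $\hs_r(X)$ at a general point.

Part (1) of the next proposition is an instance of the standard theory of Gauss maps in commutative groups; see \cite{Abr,Deb,FK}, and \cite{DRY} for a similar formula for amoebas. Part (2) is the degeneration of \cite{MM17,AMO}, applied to one factor and one subspace at a time.

\begin{proposition}\label{prop:bound}
\begin{enumerate}
\item There is a subspace $U_*\subset M$, stable under all coordinate permutations preserving $X$, such that $\codim\sigma_\br(X)=\dim U_*-\sum_k\rho_{r_k}(U_*)$.
\item For $U\subset M$ we have $\rho_r(U)\geq\lambda_{r-1}(U)$, with equality if $U=M$.
\end{enumerate}
In particular, $\codim\sigma_\br(X)\leq\Psi(U_*)\leq\max_{U\subset M}\Psi(U)$.
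\end{proposition}

\begin{proof}
(1) Let $W=\hs_\br(X)\cap\G$. Let $\mathcal C\subset\G\times V$ be the conormal bundle of its smooth locus, and let $U_*$ be the closure of the image of $\mathcal C$ in $V$. Since $\mathcal C$ is Lagrangian, the general tangent spaces to the fibre over a general $\xi\in U_*$ are translates of $(T_\xi U_*)^\perp$. So each component of this fibre is dense in a coset of a subtorus with Lie algebra $(T_\xi U_*)^\perp$. There are only countably many subtori, so $T_\xi U_*$ is constant. As $U_*$ is a cone, it is a linear space, namely the annihilator of the Lie algebra of a subtorus $H$. This subtorus preserves $W$. The torus $\widehat X\cap\G$ also preserves $W$, and $M$ is the annihilator of its Lie algebra. Hence $U_*\subset M$. The construction commutes with coordinate permutations.

Let $Y_k$ be the closure of the image of $\hs_{r_k}(X)\cap\G$ in $\G/H$. It has dimension $\rho_{r_k}(U_*)$. Consider the tuples $(y_1,\dots,y_m,\xi)$ with $(y_k)\in\prod Y_k$ general and $\xi$ conormal to $W/H$ at $y_1\cdots y_m$. They form an irreducible variety of dimension $\sum_k\rho_{r_k}(U_*)+\codim W$, which dominates $U_*$. In such a tuple, $\xi$ is conormal to $Y_k$ at $y_k$. The conormal bundle of $Y_k$ has dimension $\dim U_*$, so a general $\xi$ is conormal to $Y_k$ at finitely many smooth points. The projection to $U_*$ is therefore generically finite.

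(2) Let $s=r-1$ and $f=\sum u_\alpha z^\alpha$. Pull back the form attached to $f$ by the map $(x_1,\dots,x_s)\mapsto(1+\varepsilon\sum_i x_i^\alpha)_\alpha\in\hs_r(X)$, and divide by $\varepsilon$. As $\varepsilon\to0$, the result tends to $\sum_i df(x_i)$. The inequality follows from semicontinuity of rank. Finally, $\rho_r(M)=\dim\hs_r(X)-(n+1)$ because $\widehat X\cap\G$ preserves $\hs_r(X)$.
\end{proof}

\begin{remark}
Since $\Psi(U)\leq h_S(M)=\codim\sigma_R(X)$ for $U\subset M$, Proposition~\ref{prop:bound} contains \eqref{eq:AMO}.
\end{remark}

\section{On stationarity and descent}\label{sec:descent}

Our strategy for computing $\max_{U\subset M}\Psi(U)$ is the following:
\begin{enumerate}
\item we show that the smallest maximizer is $s_k$-free for all $k\geq2$;
\item we replace it by a subspace of $V$ which does not depend on the base point $\one$;
\item the torus then acts on the problem, so the maximum is attained at a monomial subspace.
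\end{enumerate}

\subsection{Stationarity}

The first lemma is a form of the stationarity argument of {\AA}dlandsvik \cite{Adl}; see also Taveira Blomenhofer and Casarotti \cite{TBC}.

\begin{lemma}\label{lem:stat}
Let $Q$ be a system defined over $\kk$ which is not $s$-free. Then there is $\F\subsetneq KQ$, defined over $\kk$, such that the increments $b_i$ of $\bar Q=Q/\F$ satisfy $b_s<b_1$, and $b_{i+1}<b_i$ whenever $i\geq s$ and $b_i>0$. Consequently, for every integer $\mu\geq0$,
\begin{equation}\label{eq:large}
h_s(\bar Q)>\mu\rk\bar Q\quad\Longrightarrow\quad\rk\bar Q\geq2\mu+3.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i$ be the increments of $Q$, so that $a_s<a_1$. Let $j\geq s$ be the first index with $a_j=a_{j+1}$, and put $\F=KQ(x_1,\dots,x_{j-1})$. Then $\F=KQ(x_1,\dots,x_j)$. By symmetry, $\F$ is unchanged when one of $x_1,\dots,x_{j-1}$ is replaced by a new generic point. Hence $\F$ is independent of the generic points and is defined over $\kk$.

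The system $Q\cap\F$ contains $Q(x_1,\dots,x_{j-1})$, so it spans $\F$ and is $j$-free. By \eqref{eq:exact}, $b_i=a_i-a_j$ for $i\leq j$, and then $b_i=0$ for $i\geq j$. This proves the first assertion. It gives $h_s(\bar Q)=\sum_{i>s}b_i\leq\binom{b_1-1}{2}$, which is at most $\mu b_1$ if $b_1\leq2\mu+2$.
\end{proof}

We call a system \emph{critical} if $\Psi$ is positive on all its nonzero quotients. Quotients of critical systems are critical. Since $\Psi(U)\leq\Psi(U\cap\F)+\Psi(U/\F)$, the smallest maximizer of $\Psi$ among the subspaces of any system is critical.

\begin{lemma}\label{lem:critical}
A critical system of rank at most $R+1$ is $s_2$-free.
\end{lemma}

\begin{proof}
Put $s=s_2$ and $t=S-s\geq s$. If the system is not $s$-free, take $\bar Q$ as in Lemma~\ref{lem:stat}. From $\Psi(\bar Q)>0$ and subadditivity we get $h_t(\bar Q)>\lambda_s(\bar Q)$. In particular $b:=b_{t+1}$ is positive, so $b\leq b_s-(t+1-s)$. Since $b_s\leq S+1$, this gives both $b\leq2s$ and $b+1\leq b_s$. Then $h_t(\bar Q)\leq b(b+1)/2\leq sb_s\leq\lambda_s(\bar Q)$, a contradiction.
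\end{proof}

\subsection{Removing the base point}

Let $Q\subset\E$ be defined over $\kk$, and let $p\geq1$ and $\mu\geq0$ be integers. Let $x_1,\dots,x_p$ be generic over $\kk$, and let $\kk_1$ be the algebraic closure of $\kk(x_1)$. The function
\[
\psi(\F)=\dim_\C\bigl(Q(x_1,\dots,x_p)\cap\F\bigr)-\mu\dim_K\F
\]
is supermodular on the $K$-subspaces of $\E$. We show that, if $\E$ is small enough, nothing is gained by letting $\F$ depend on $x_1$.

\begin{lemma}\label{lem:descent}
Let $\E_0\subset\E$ be defined over $\kk$. Let $\F_1$ be the smallest maximizer of $\psi$ among the subspaces defined over $\kk_1$ and containing $\E_0$. Then $\F_1$ is defined over $\kk$ in each of the cases
\[
\textup{(a)}\ \ \dim\E/\E_0\leq p;\qquad\qquad\textup{(b)}\ \ \E_0=0\ \text{ and }\ \dim\E\leq p+\mu.
\]
\end{lemma}

\begin{proof}
We prove both cases together, for all $\kk$, by induction on $\dim\E/\E_0$. Suppose that $\F_1$ is not defined over $\kk$. Then $\E_0\subsetneq\F_1\subsetneq\E$.

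We may assume $p\geq2$. Indeed, if $p=1$ we are in case (b) with $\mu\geq1$, and we compare the functions attached to $(1,\mu)$ and $(2,\mu-1)$. For $\F$ defined over $\kk_1$, put $\F^\circ=K(Q(x_1)\cap\F)$. The two functions agree at $\F$ if $\F=\F^\circ$. If $\F\neq\F^\circ$, passing to $\F^\circ$ decreases neither of them, and it increases both if $\mu\geq2$. So they have the same smallest maximizer, and the same maximizers if $\mu\geq2$.

Choose $\tau\in\Aut(\C/\kk)$ exchanging $x_1,x_2$ and fixing the other points. Put $\F_2=\tau\F_1$. Then $\F_2\neq\F_1$, because $\kk_1\cap\tau\kk_1=\kk$. Since $\psi$ is $\tau$-invariant,
\begin{equation}\label{eq:super}
\psi(\F_1\cap\F_2)+\psi(\F_1+\F_2)\geq2\psi(\F_1).
\end{equation}
We bound the two terms by the induction hypothesis over the field $\kk_1$, with the $p-1$ points $x_2,\dots,x_p$.

\emph{The intersection.} The function attached to $U=Q(x_1)\cap\F_1\subset\F_1$ is the restriction of $\psi$. By induction, its smallest maximizer containing $\E_0$ and defined over $\overline{\kk_1(x_2)}$ is defined over $\kk_1$. So this maximizer is $\F_1$, and $\psi(\F_1\cap\F_2)<\psi(\F_1)$.

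\emph{The sum.} We claim that $\psi(\F_1+\F_2)\leq\psi(\F_1)$. If $\dim\E/\F_1\leq p-1$, this follows in the same way from (a), applied to $Q(x_1)\subset\E$ with $\F_1$ in place of $\E_0$. This covers case (a). In case (b), $U$ spans $\F_1$ by minimality. Minimality and \eqref{eq:exact} also give
\begin{equation}\label{eq:minimal}
h_{p-1}(U/\F)>\mu\rk(U/\F)\qquad\text{for all }\F\subsetneq\F_1\text{ defined over }\kk_1.
\end{equation}
If $U$ is not $(p-1)$-free, then $\dim\F_1\geq2\mu+3$ by \eqref{eq:large}, and again $\dim\E/\F_1\leq p-1$. If $U$ is $(p-1)$-free, the last map in \eqref{eq:exact} is surjective. Then $\psi(\F)-\psi(\F_1)$, for $\F\supset\F_1$, is the value at $\F/\F_1$ of the function attached to $Q(x_1)/\F_1$. The claim now follows from (b), since $\dim\E/\F_1\leq p-1+\mu$.

The two bounds contradict \eqref{eq:super}.
\end{proof}

To reach the sharp threshold we need one more dimension, at the price of a slightly weaker conclusion.

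\begin{proposition}\label{prop:descent}
Suppose that $\mu\geq1$, $p+\mu\geq3$ and $\dim\E\leq p+\mu+1$. Then the maximum of $\psi$ over the subspaces defined over $\kk_1$ is attained at a subspace defined over $\kk$.
\end{proposition}

\begin{proof}
We use induction on $q=p+\mu$. Suppose that no maximizer is defined over $\kk$, and keep the notation of the previous proof, with $\E_0=0$. By Lemma~\ref{lem:descent}, $\dim\E=q+1$. As before we may assume $p\geq2$, because $p=1$ forces $\mu\geq2$. Then \eqref{eq:super} holds. We distinguish three cases according to $a=\dim\F_1$.

\emph{Case $2\leq a\leq q-1$.} Both $\F_1$ and $\E/\F_1$ have dimension at most $p-1+\mu$. Moreover, $a\geq2\mu+3$ still implies $\dim\E/\F_1\leq p-1$. So Lemma~\ref{lem:descent} gives the same two bounds as before, contradicting \eqref{eq:super}.

\emph{Case $a=q$.} Here $\F_1+\F_2=\E$ is not a maximizer, so $\psi(\F_1\cap\F_2)>\psi(\F_1)$. If $q\geq4$, this contradicts the induction hypothesis for $U\subset\F_1$ over $\kk_1$. If $q=3$, then $(p,\mu)=(2,1)$, and the inequality says that $U(x_2)\subset\F_1\cap\F_2$. So $U$ is not $2$-free. Lemma~\ref{lem:stat} gives a nonzero quotient of $U$ of rank $\beta\leq3$ with $h_1\leq\binom\beta2\leq\beta$. This contradicts \eqref{eq:minimal}.

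\emph{Case $a=1$.} Since $U$ has rank one and $\psi(\F_1)>0$, we have $\dim U=\psi(\F_1)+q-1$. The sum of the conjugates of $\F_1$ under $\Aut(\C/\kk)$ is defined over $\kk$. It equals $\E$, for otherwise Lemma~\ref{lem:descent}(b) applies inside it. Choose conjugates $U_0,\dots,U_q\subset Q$ of $U$ with $\E=\bigoplus_i KU_i$. Choose one more conjugate $U'$, vanishing at a point $x'$ which is generic over a field of definition of all the $U_i$.

Suppose $U'\subset\bigoplus_iU_i$. Some projection $KU'\to KU_i$ is injective, and it maps $U'$ onto $U_i$ by dimension. Then $U_i$ vanishes at $x'$, which is impossible. Hence $\dim Q\geq(q+1)\dim U+1$, and
\[
\psi(\E)\geq\dim Q-q(q+1)\geq(q+1)(\psi(\F_1)-1)+1\geq\psi(\F_1).
\]
So $\E$ is a maximizer, a contradiction.
\end{proof}

\section{Dimensions for arbitrary toric varieties}\label{sec:toric}

\subsection{The dimension formula}

\begin{theorem}\label{thm:main}
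Let $X=X_A$ be a toric variety of dimension $n$. Let $r_1\geq\dots\geq r_m\geq2$ with $m\geq2$, and let $R=1+\sum_k(r_k-1)$. If $R\geq n$, then
\begin{equation}\label{eq:first}
\codim\sigma_\br(X)=\max_{B\subset A}\bigl\{|B|-\dim\hs_{r_1}(X_B)-(R-r_1)\rk B\bigr\}.
\end{equation}
If moreover $2(R-r_1)\geq n-1$, then
\begin{equation}\label{eq:second}
\codim\sigma_\br(X)=\max_{B\subset A}\bigl\{|B|-R\rk B\bigr\}.
\end{equation}
In both formulas the empty set contributes $0$.
\end{theorem}

\begin{proof}
Put $p=r_1$ and $\mu=R-r_1$. For $Q\subset V$, let $\Theta(Q)=h_p(Q)-\mu\rk Q$. The expression maximized in \eqref{eq:first} is $\Theta(V_B)$.

In a general point of $\hs_\br(X)$, we can move one summand of each factor into the first factor, by the torus action. For $k\geq2$, the $k$th factor then becomes $\one$ plus a sum of $s_k$ points of $\widehat X$. So the projection of $\hs_\br(X)$ to $\C^B$ has dimension at most $\dim\hs_{r_1}(X_B)+\mu\rk B$. Thus, without any hypothesis on $R$,
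\begin{equation}\label{eq:easy}
\codim\sigma_\br(X)\geq\Theta(V_B)\geq|B|-R\rk B.
\end{equation}

For the converse, take $\kk=\overline{\mathbb Q}$ and form $\psi$ for $V\subset K^{n+1}$. By torus translation, we may replace $M$ by $V(x_1)$ in $\max_{U\subset M}\Psi(U)$. Let $U$ be the smallest maximizer of $\Psi$ in $V(x_1)$. By uniqueness, it is defined over $\kk_1$. Its rank is at most $n+1\leq R+1$, so it is $s_2$-free by Lemma~\ref{lem:critical}. By Propositions~\ref{prop:bound} and~\ref{prop:descent}, there is $\F$ defined over $\kk$ with
\[
\codim\sigma_\br(X)\leq\Psi(U)=h_{p-1}(U)-\mu\rk U\leq\psi(KU)\leq\psi(\F)\leq\Theta(V\cap\F).
\]
The function $\Theta$ is supermodular and torus-invariant on the subspaces of $V$. Its smallest maximizer is therefore some $V_B$. This proves \eqref{eq:first}.

By minimality, $\Theta$ is positive on all nonzero quotients of this $V_B$. If $V_B$ is not $p$-free, then $n+1\geq2\mu+3$ by \eqref{eq:large}. So, if $2\mu\geq n-1$, it is $p$-free and $\Theta(V_B)=|B|-R\rk B$. This proves \eqref{eq:second}.
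\end{proof}

By the matroid union theorem of Edmonds and Nash-Williams \cite[Section 11.3]{Oxl}, $\min_B\{|A\smallsetminus B|+R\rk B\}$ is the largest size of a union of $R$ linearly independent subsets of $A$. We always have $R\geq3$ and $R-r_1\geq1$. If $r_1=r_2$, then $2(R-r_1)\geq R-1$. We deduce the following.

\begin{corollary}
Suppose that $n\leq3$, or that $r_1=r_2$ and $R\geq n$. Then $\dim\sigma_\br(X)+1$ is the largest size of a union of $R$ linearly independent subsets of $A$.
\end{corollary}

\subsection{Generic Hadamard ranks}

Let $\Hrk^\circ_{X,r}$ be the least $m$ with $\sigma_r(X)^{\star m}=\PP^N$. Let $\kappa=\max_{B\neq\emptyset}\lceil|B|/\rk B\rceil$, the least number of linearly independent sets which cover $A$.

\begin{corollary}\label{cor:rank}
Suppose that $\kappa\geq n$, which holds whenever $N\geq n^2-1$. Then
\[
\Hrk^\circ_{X,r}=\left\lceil\frac{\kappa-1}{r-1}\right\rceil\qquad\text{for }2\leq r<\kappa.
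\]
\end{corollary}

\begin{proof}
By \eqref{eq:easy}, which also holds for a single factor, filling $\PP^N$ requires $R=m(r-1)+1\geq\kappa$. Conversely, if $R\geq\kappa$, then $m\geq2$ and \eqref{eq:second} gives codimension zero. Finally, $\kappa\geq(N+1)/(n+1)>n-1$ if $N\geq n^2-1$.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
Let $n\geq4$ be even and let $s\geq1$. Omitting the homogenizing coordinate, put
\[
A_0=\{0,e_1,2e_1,\dots,se_1,e_2,\dots,e_n\}\subset\Z^n,\qquad A=A_0+A_0,\qquad R=s+n/2.
\]
Then $|A|=R(n+1)$. The polynomials supported on $A_0$ which vanish at $s+1$ general points have a basis $z_i-g_i(z_1)$, $2\leq i\leq n$. Their pairwise products are linearly independent and singular at these points. Hence
\begin{equation}\label{eq:defect}
\dim\hs_{s+1}(X)\leq|A|-\tbinom n2=(s+1)(n+1)-1.
\end{equation}

We claim that $|B|\leq R\rk B$ for all $B\subset A$. Projection along $e_1$ maps $A$ onto the lattice points of twice a simplex. These are the edges and loops of a complete graph. A connected subgraph on $v$ vertices has rank $v-1$ if it is bipartite and rank $v$ otherwise. So a subset of rank $t$ has at most $\binom{t+1}2$ elements. The fibres of the projection are single points, except over the affinely independent points $0,e_2,\dots,e_n$, where they have $2s+1,s+1,\dots,s+1$ points. Let $t=\rk B\leq n+1$. If the projection is injective on $B$, then $|B|\leq\binom{t+1}2\leq Rt$. Otherwise the image has rank $t-1$, and $|B|\leq\binom t2+st\leq Rt$. This proves the claim, so the right side of \eqref{eq:second} is $0$.

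\emph{The second threshold.} Take $s\geq n/2$ and $\br=(s+1,2,\dots,2)$ with this value of $R$. Then $R\geq n$ and $2(R-r_1)=n-2$. By \eqref{eq:defect} and \eqref{eq:easy}, the codimension is positive. So \eqref{eq:second} fails.

\emph{The first threshold.} Take $s=n/2-1$ and $\br=(s+1,s+1)$, so that $R=n-1$. By \eqref{eq:defect}, the expected codimension is at least $2$. Let $V_B$ be the smallest maximizer of $\Theta$. If it is $r_1$-free, then $\Theta(V_B)\leq0$ by the claim. Otherwise the quotient in Lemma~\ref{lem:stat} has rank at least $2s+3=n+1$, so it is $V_B$ itself. Then $\Theta(V_B)\leq\binom n2-s(n+1)=1$. So \eqref{eq:first} fails.

\emph{Comparison with \eqref{eq:AMO}.} Take $s\geq n/2$ and $\br=(2,\dots,2)$ with $R-1$ entries. By Theorem~\ref{thm:main}, $\sigma_\br(X)=\PP^N$. The argument for \eqref{eq:defect}, with $R$ points, gives $\codim\sigma_R(X)\geq\binom{n/2+1}2$.
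\end{example}

\section{Segre--Veronese varieties}\label{sec:SV}

Let $X$ be the monomial embedding of $\PP^{n_1}\times\dots\times\PP^{n_\ell}$ in multidegree $(d_1,\dots,d_\ell)$, with all $n_i,d_i\geq1$. We leave out the trivial case $X=\PP^N$.

\begin{theorem}\label{thm:SV}
A Segre--Veronese variety $X$ is $\br$-Hadamard-defective if and only if $\br=(r,r)$ and, up to the order of the factors, $X$ is the Segre variety $\PP^1\times\PP^{r-1}\times\PP^\nu$ with $\nu>2r(r-1)$. In that case $\codim\sigma_\br(X)=\nu-2r(r-1)$, while the expected codimension is $\max\{0,\nu-(2r+1)(r-1)\}$.
\end{theorem}

\begin{corollary}
For every Segre--Veronese variety $X\subsetneq\PP^N$ and every $r\geq2$,
\[
\Hrk^\circ_{X,r}=\left\lceil\frac{N-n}{\dim\sigma_r(X)-n}\right\rceil,
\]
except for the Segre varieties $\PP^1\times\PP^{r-1}\times\PP^\nu$ with $2r(r-1)<\nu\leq(2r+1)(r-1)$, where the rank is $3$ instead of $2$.
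\end{corollary}

We prove the theorem in Sections~\ref{ssec:unbalanced} and~\ref{ssec:balanced}, according to whether or not some factor has $d_i=1$ and $n_i\geq S$.

\begin{notation}
We write $V=\bigotimes_i\Sym^{d_i}V_i$, where $V_i$ is the space of linear forms on $\PP^{n_i}$, and $D=\dim V$. When the first factor is singled out, we put $\nu=n_1$ and $X=\PP^\nu\times Y$. We let $y_0\in V_1$ be the sum of the coordinates and $y_1,\dots,y_\nu\in V_1$ a basis of the forms vanishing at $\one$. The dual basis is $v_0,\dots,v_\nu$. The spaces $V_Y$ and $M_Y$ are those of $Y$, and
\[
n'=\dim Y,\qquad c=\dim M_Y=\codim Y,\qquad D'=\dim V_Y=n'+c+1.
\]
\end{notation}

\subsection{Two lemmas}

\begin{lemma}\label{lem:explicit}
Let $d_1=1$ and $U=y_0U_0\oplus y_1U_1\oplus\dots\oplus y_\nu U_1$, where $U_0,U_1\subset V_Y$ have dimensions $u_0,u_1$. For $1\leq s\leq\min\{\nu,u_1\}$,
\[
\lambda_s(U)\geq\min\{s,u_0\}+s\nu+s\min\{\rk U_1-1,\,u_1-s\},
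\]
with equality if $U_0\subset U_1$.
\end{lemma}

\begin{proof}
Specialize the points to $(v_i,w_i)$, $1\leq i\leq s$, with $w_i\in Y$ general. The form $\sum_a y_af_a$ is singular at these points if and only if every $f_a$ vanishes at every $w_i$, and $f_i$ is singular at $w_i$ for $1\leq i\leq s$. General simple points impose independent conditions on a linear system until it is exhausted. Counting the conditions on each $f_a$ gives the right side. If $U_0\subset U_1$, then $U$ is stable under the stabilizer of $\one$ in $GL(V_1)$. This group takes $s$ general points of $\PP^\nu$ to $v_1,\dots,v_s$, so equality holds.
\end{proof}

A \emph{down-set} is a finite subset of $\Z_{\geq0}^{n'}$ which is closed under decreasing a coordinate. The dehomogenized exponents of $Y$ form a down-set. For a down-set $B$, let $M_B$ be the space of polynomials supported on $B$ and singular at $\one$. Their coefficient vectors are the affine dependencies of $B$.

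\begin{lemma}\label{lem:rigid}
Let $B$ be a down-set, let $1\leq r\leq\dim M_B$, and let $w_1,\dots,w_r\in(\C^\times)^{n'}$ be general. Then $M_B$ is the sum of the spaces $Z_i=\{f\in M_B: f(w_j/w_i)=0\text{ for all }j\neq i\}$.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. For $r\geq2$ we use induction on $|B|$. Let $\alpha$ be the lexicographically largest element of $B$, and let $B'=B\smallsetminus\{\alpha\}$, again a down-set. If $\alpha=e_l$, no other element involves the $l$th variable, so $M_B=M_{B'}$ and we are done. Otherwise $(z-\one)^\alpha\in M_B$, and $M_{B'}$ is a hyperplane of $M_B$.

We first find an integral weight $\omega$, injective on $B$ and largest at $\alpha$, whose top three or four points form a minimal affinely dependent set. Let $l$ be the last index with $\alpha_l>0$. Put $l'=l$ if $\alpha_l\geq2$; otherwise let $l'$ be the previous index with $\alpha_{l'}>0$. The conditions $\beta_i=\alpha_i$ for $i<l'$, and $\beta_i=0$ for $i>l'$ with $i\neq l$, define a face of the convex hull of $B$. Choose $\omega$ so that the points of this face are on top, in lexicographic order. If $l'=l$, the top three points are $\alpha,\alpha-e_l,\alpha-2e_l$. Otherwise the top four are $\alpha,\alpha-e_l,\beta,\beta-e_l$ with $\beta_{l'}=\alpha_{l'}-1$, and they form a parallelogram.

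Specialize $w_r=t^\omega$ and let $t\to\infty$. For $i<r$, the condition $f(w_r/w_i)=0$ tends to the vanishing of the coefficient of $z^\alpha$. The other $r-2$ conditions are independent on $M_{B'}$. So $Z_i$ tends to the corresponding space for $(B',r-1)$. By induction, these limits span $M_{B'}$.

For $Z_r$, choose a basis $f_1,\dots,f_b$ of $M_B$ whose $\omega$-lowest monomials $z^{\beta_1},\dots,z^{\beta_b}$ are strictly increasing and have coefficient $1$. Then $f_a(w_j/w_r)=t^{-\omega(\beta_a)}(w_j^{\beta_a}+o(1))$. The matrix $(w_j^{\beta_a})_{j,a<r}$ is invertible, so $Z_r$ tends to $\langle f_r,\dots,f_b\rangle$. The polynomial $f_b$ has the highest possible lowest monomial. It is therefore the dependency among the top three or four points, and it involves $z^\alpha$. Thus the limits span $M_B$. For large $t$ all the $Z_i$ have their generic dimension, and the lemma follows by semicontinuity.
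\end{proof}

\subsection{A large linear factor}\label{ssec:unbalanced}

\begin{proof}[Proof of Theorem~\ref{thm:SV} when $d_1=1$ and $\nu\geq S$]
Suppose that $X$ is Hadamard-defective. Then $\Psi(U_*)>\max\{0,\Psi(M)\}$ by Proposition~\ref{prop:bound}. The space $U_*$ is stable under the permutations of the coordinates of $\PP^\nu$. For this group, $\langle y_0\rangle$ and $\langle y_1,\dots,y_\nu\rangle$ are non-isomorphic irreducible modules. So $U_*$ has the form in Lemma~\ref{lem:explicit}, with $U_0\subset M_Y$ and $U_1\subset J$. Here $J\subset V_Y$ is the space of forms vanishing at $\one$, of dimension $u=n'+c$. The space $M$ itself corresponds to the pair $(M_Y,J)$.

\emph{Step 1: $U_1=J$.} If $u_1\leq S$, then $\Psi(U_*)\leq h_S(U_*)\leq\max\{0,c-S\}$, because all coefficients $f_a$ of a form singular at $S$ general points vanish at $S$ general points of $Y$. In particular $u>S$, since otherwise $\Psi(U_*)\leq0$. We have $\rk J=n'+1$ unless $Y$ is linear, in which case $\rk J=n'=u$. In both cases, Lemma~\ref{lem:explicit} gives $\Psi(M)=g-\Delta$, where
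\[
t_k=\min\{n',u-s_k\},\qquad g=\nu(u-S)-\sum_ks_kt_k,\qquad\Delta=\sum_k\min\{s_k,c\}-c.
\]
Put $w=u-u_1$, so that $\rk U_1\geq\rk J-w$. If $u_1>S$, the same lemma gives
\begin{equation}\label{eq:gap}
\Psi(U_*)\leq\max\{0,c-S\}+g-w(\nu-S).
\end{equation}
If $c\geq S$, then $g\geq(\nu-S)n'\geq0$ and $\Psi(M)=g+c-S$. Both bounds then give $\Psi(U_*)\leq\Psi(M)$, a contradiction. So $c<S$ and $u_1>S$, and \eqref{eq:gap} yields
\[
g-w(\nu-S)>0\qquad\text{and}\qquad\Delta>w(\nu-S)\geq0.
\]
In particular $c\geq1$.

A nonlinear Segre--Veronese variety $Y$ has $c\geq n'-1$, with equality only for the Segre variety $\PP^1\times\PP^c$. Indeed, $c\geq\binom{n'+1}2$ for a Veronese variety. For a product of varieties of dimensions $a$ and $b$ we have $c\geq ab$, with equality only if both are linear. Hence $u_1-S\leq n'-1\leq c<S$. Moreover, $t_k=u-S+\min\{S-c,S-s_k\}\geq u-S+\Delta$. Therefore
\[
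0<g-w(\nu-S)\leq(\nu-S)(u_1-S)-S\Delta.
\]
This gives $\nu-S>\Delta>w(\nu-S)$, so $w=0$. We also get $\codim\sigma_\br(X)\leq g$.

\emph{Step 2: if $r_k\leq c$, then $\rho_{r_k}(U_*)=\rho_{r_k}(M)$.} By Step 1, $U_*$ contains $\langle y_1,\dots,y_\nu\rangle\otimes J$. View points of $\C^A$ as $(\nu+1)\times D'$ matrices. The annihilator of this subspace in the Lie algebra of $\G$ is spanned by the infinitesimal row and column scalings, and the row scalings lie in $M^\perp$. So it suffices to show that a column scaling $\eta\in\C^{D'}$ which is tangent to $\hs_{r_k}(X)$ at a general point lies in $M_Y^\perp$.

Write that point as $\sum_ia_i\otimes\widehat w_i$, where $\widehat w_i$ is the vector of monomials of $Y$ at $w_i$. The $a_i$ are linearly independent, since $r_k\leq\nu+1$. By Terracini's lemma, the tangent space is the sum of the spaces $\C^{\nu+1}\otimes\widehat w_i$ and $a_i\otimes(M_Y^\perp\star\widehat w_i)$. Contracting with covectors dual to the $a_i$, we get
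\[
\eta\star\widehat w_i\in M_Y^\perp\star\widehat w_i+\langle\widehat w_j:j\neq i\rangle\qquad\text{for all }i.
\]
So $\eta$ annihilates every $Z_i$, and $\eta\in M_Y^\perp$ by Lemma~\ref{lem:rigid}.

\emph{Step 3: conclusion.} Suppose $s_2<c$. The function $\dim U-\rho_{r_1}(U)$ is monotone in $U$. So Step 2 and Proposition~\ref{prop:bound} give $\codim\sigma_\br(X)\leq\dim M-\sum_k\rho_{r_k}(M)=\Psi(M)$, a contradiction. Thus $s_2\geq c$, and $2c\leq S<n'+c\leq2c+1$. This forces $\br=(r,r)$ with $r=c+1$, and $Y=\PP^1\times\PP^{r-1}$. In this case $g=\nu-2r(r-1)$ and $\Delta=r-1$, and $g>0$ by Step 1.

Conversely, let $X$ and $\br$ be of this form with $g>0$. Then $\hs_r(X)$ lies in the variety of $(\nu+1)\times2r$ matrices of rank at most $r$. That variety has dimension $r(r+\nu+1)$ and is stable under the torus of row and column scalings, of dimension $2r+\nu$. Hence
\[
\codim\sigma_\br(X)\geq2r(\nu+1)-2r(r+\nu+1)+(2r+\nu)=g>\max\{0,g-\Delta\}.
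\]
So $X$ is Hadamard-defective, and the codimension equals $g$ by Step 1.
\end{proof}

\subsection{The remaining formats}\label{ssec:balanced}

\begin{proof}[Proof of Theorem~\ref{thm:SV} when $n_i<S$ for all $i$ with $d_i=1$]
The exceptional family does not occur here, so we must show that $X$ is not Hadamard-defective. Let $U$ be the smallest maximizer of $\Psi$ in $M$. By Proposition~\ref{prop:bound}, it suffices to derive a contradiction from
\begin{equation}\label{eq:contra}
\Psi(U)>\max\{0,\Psi(M)\}.
\end{equation}

\emph{Step 0: the shape of $U$.} On each factor choose coordinates like $y_0,\dots,y_\nu$. For $j\in\prod_i\{0,\dots,d_i\}$, let $V^j\subset V$ be spanned by the monomials which, for each $i$, have degree $j_i$ in the variables of the $i$th factor vanishing at $\one$. The stabilizer of $\one$ in $\prod_iGL(V_i)$ preserves $U$. The $V^j$ are pairwise non-isomorphic irreducible modules for its Levi subgroup, and its unipotent radical raises $j$. So $U=\bigoplus_{j\in\Lambda}V^j$, where $\Lambda$ is nonempty and closed under increasing a coordinate. Let
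\[
I=\{i: j_i=d_i\text{ for all }j\in\Lambda\}.
\]
Taking ratios of monomials shows that $\rk U=n+1-|I|$.

Fix $i$, and suppose that $\sum_{l\neq i}j_l\geq2$ for all $j\in\Lambda$. This inequality defines a $GL(V_i)$-stable subspace of $M$ in which $U$ is the smallest maximizer. So $U$ is $GL(V_i)$-stable. This cannot happen for $i\in I$. It cannot happen for all $i$ either, since $0\neq U\neq V$. We obtain two consequences:
\begin{itemize}
\item[(i)] some $j\in\Lambda$ has $j_i=d_i$ for at most two indices $i$;
\item[(ii)] either $|I|\leq1$, or $I$ consists of two indices with $d_i=1$.
\end{itemize}

\emph{Step 1: if $d_1=1$, then $c\geq S$ and $U$ is $s$-free for $s\leq\min\{\nu,s_1\}$.} Write $U$ as in Lemma~\ref{lem:explicit}, with $U_0\subset U_1$. By \eqref{eq:Psi} and \eqref{eq:contra}, some nonzero $f\in V_1\otimes U_1$ is singular at $S\geq\nu+1$ general points $(a_i,w_i)$. Expand $f$ in the basis of $V_1$ dual to $a_1,\dots,a_{\nu+1}$. Each coefficient vanishes at all the $w_i$ and is singular at one of them. Hence $u_1-\rk U_1=h_1(U_1)\geq S$, and so $c=h_1(V_Y)\geq S$.

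If $u_0>0$, the derivative $\partial/\partial y_0$ defines a quotient of $U$ of rank one and dimension $u_0$. As $U$ is critical, $u_0>\sum_k\min\{s_k,u_0\}$, so $u_0>s_1$. Whether or not $u_0=0$, Lemma~\ref{lem:explicit} now gives $\lambda_s(U)=s\lambda_1(U)$.

\emph{Step 2: if $d_1\geq2$, then $U$ is $s$-free for $s\leq\nu$.} As in Lemma~\ref{lem:explicit}, we may take the points to be $(v_i,w_i)$. The space $U$ is graded by the monomials in $y_0,\dots,y_\nu$. The monomials not involving $y_0$ have a common space of coefficients $U^{\rm top}\subset V_Y$, which contains all the others. Singularity at $(v_i,w_i)$ means that the coefficient of $y_i^{d_1}$ is singular at $w_i$ and that the coefficients of the $y_i^{d_1-1}y_a$ vanish at $w_i$. Different points concern different coefficients, except that for $d_1=2$ the coefficient of $y_iy_a$ must vanish at both $w_i$ and $w_a$. So the assertion holds unless $d_1=2$ and $U^{\rm top}$ is spanned by one form $\varphi$. We exclude this case.

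If $Y$ is a point, then $M=V^{(2)}$ and $U=M$, contrary to \eqref{eq:contra}. So $D'\geq2$. Put $q=\nu+1$ and $t=q-R$. Since $U\subset\Sym^2V_1\cdot\varphi$ and $h_S(U)>0$, we have $t\geq0$ and
\[
\Psi(U)\leq h_S(U)\leq\tbinom{t+2}2\leq1+t(q+1).
\]
On the other hand, $n+1\leq q+D'-1$ gives
\[
\Psi(M)\geq D-R(n+1)\geq t(q+1)+(D'-2)\Bigl(\tbinom{q+1}2-R\Bigr).
\]
For $D'\geq3$ this contradicts \eqref{eq:contra}, as $\binom{q+1}2>q\geq R$. For $D'=2$ the form $\varphi$ is linear, so $\Sym^2V_1\cdot\varphi\not\subset M$, and $U$ is a proper subspace of $\Sym^2V_1\cdot\varphi$. As $S<q$ general points vary, the quadrics singular at them span $\Sym^2V_1$. Hence $h_S(U)<\binom{t+2}2$, and \eqref{eq:contra} fails again.

\emph{Step 3: $U$ is $s_2$-free.} Put $s=s_2$ and suppose not. Steps 1 and 2 apply to every factor, so $n_i\leq s-1$ for all $i$. By Lemma~\ref{lem:critical}, $n\geq R+1\geq2s+2$. Take $j$ as in (i) and let $U'=\bigoplus_{j'\geq j}V^{j'}\subset U$. Then $\rk U'\geq n-1$. Also, $U'$ is a product of spaces of linear forms $L_l$: the $i$th factor contributes $j_i$ copies of the space of forms vanishing at $\one$, and $d_i-j_i$ copies of $V_i$. The numbers $p_l=\dim L_l-1$ satisfy $p_l\leq s-1$ and $\sum_lp_l\geq n-2\geq2s$.

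We show that $U'$ is $s$-free by a count of Kruskal type; compare \cite{Kru}. Take $s-1$ general points, an index $l_0$ with $p_{l_0}\geq1$, and any set $P_{l_0}$ of $p_{l_0}-1$ of the points. Running cyclically through the points, choose sets $P_l$ of size $p_l$, for $l\neq l_0$, so that each point lies in at least two of all these sets. For $l\neq l_0$, fix a nonzero $f_l\in L_l$ vanishing on $P_l$. Then $f\prod_{l\neq l_0}f_l$ is singular at all $s-1$ points, for every $f$ in the pencil of forms in $L_{l_0}$ vanishing on $P_{l_0}$. As $P_{l_0}$ varies inside a fixed set of $p_{l_0}$ points, the ratios within these pencils generate the function field of $\PP^{p_{l_0}}$. Since $l_0$ is arbitrary, $U'(x_1,\dots,x_{s-1})$ has the same rank as $U'$. So $U'$ is $s$-free.

It follows that $U\cap KU'$ is $s$-free. The quotient $U/KU'$ is critical of rank at most $2$, so it is $s$-free by Lemma~\ref{lem:critical}. By \eqref{eq:exact}, $U$ is $s$-free, a contradiction.

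\emph{Step 4: conclusion.} Put $\mu=R-r_1$. By Step 3,
\[
\Psi(U)=h_{s_1}(U)-\mu(n+1-|I|),\qquad\text{while}\qquad\Psi(M)\geq h_{s_1}(M)-\mu(n+1).
\]
So $I\neq\emptyset$. By (ii), we may assume that $I=\{1\}$, or that $I=\{1,2\}$ with $d_1=d_2=1$ and $n_1\leq n_2$. In the second case there is a third factor, because $c>0$ by Step 1. In both cases $\nu|I|\leq n+1-|I|$.

Suppose first that $s_1\geq\nu$. Let $Z=V(x_1,\dots,x_{r_1})$, where $x_1=\one$ and the other points are general. Let $Z_i\subset Z$ be the kernel of the derivative along the component of $x_i$ in the first factor. Since $X$ is homogeneous, the points play symmetric roles, and all the $Z_i$ have the same codimension $t$ in $Z$. The intersection of $\nu+1$ of them is zero, so $\dim Z_1\leq\nu t$. Since $1\in I$, we have $U\cap Z\subset Z_1$. Therefore
\[
\mu\nu|I|\leq\mu(n+1-|I|)<h_{s_1}(U)\leq\nu t.
\]
Thus $h_{s_1}(M)-h_{s_1}(U)\geq t>\mu|I|$, contradicting \eqref{eq:contra}.

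Suppose now that $s_1<\nu$. By Steps 1 and 2, $U$ is $s_1$-free, so $\Psi(U)=\dim U-S(n+1-|I|)>0$. Since $\Psi(M)\geq\dim M-S(n+1)$, it suffices to show that $\dim M/U\geq S|I|$. There are three cases.
\begin{itemize}
\item Let $I=\{1\}$ and $d_1=1$. Then $\dim M/U\geq c\geq S$ by Step 1.
\item Let $I=\{1\}$ and $d=d_1\geq2$. Then $\dim U\leq\nu D/(\nu+d)$, so $S<D/(\nu+d)$. We claim that
\[
\frac{(d-1)D}{\nu+d}=\frac{d-1}{d}\binom{\nu+d-1}{d-1}D'\geq\nu+D'-1\geq n.
\]
For $d\geq3$ the left side is at least $(\nu+1)D'$. For $d=2$ it equals $(\nu+1)D'/2$, and $D'\geq2$ by Step 2. This proves the claim. Hence $\dim M/U\geq dD/(\nu+d)-(n+1)>S-1$.
\item Let $I=\{1,2\}$, and write $D=(n_1+1)(n_2+1)D''$ with $D''\geq2$. Then $\dim U\leq n_1n_2D''$ and $n_1+n_2+2\leq n+1\leq n_1+n_2+D''$. So $S<(n_1+n_2)D''/4$, and $\dim M/U\geq(n_1+n_2)(D''-1)>2S$.
\end{itemize}
In every case \eqref{eq:contra} fails. This completes the proof.
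\end{proof}

\section{Future work}\label{sec:future}

\subsection{Small values of $R$}

For toric varieties other than Segre--Veronese varieties and $R<n$, we have only the bounds of Proposition~\ref{prop:bound} and \eqref{eq:easy}. Example~\ref{ex:sharp} shows that \eqref{eq:first} does not extend to this range. However, that example has $2(R-r_1)=n-2$, which leaves the following question open.

\begin{question}
Does \eqref{eq:second} hold under the single hypothesis $2(R-r_1)\geq n-1$?
\end{question}

\subsection{Non-toric varieties}

The statements of Section~\ref{sec:descent} concern arbitrary systems, and the toric structure enters only through the space $M$ and the torus action. It would be interesting to apply them to Grassmannians and Chow varieties, whose Hadamard ranks are finite by \cite{ABO}.

\end{document}
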